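\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\bar\vartheta}

\title{On the structure of the kernel\\ of the theta operator mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a level one Siegel modular form lies in the kernel of
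$\Theta^{[r+1]}$ mod $p$ exactly if it is congruent to a sum of products of
theta series of rank $r$ with $p$-th powers. In degree two we identify the
kernel in weight $p\kappa-\frac{p-1}{2}$ with the reduction of two spaces of
weight $\kappa$ and level $p$, and we obtain its dimension, for all $p\geq 7$
and $\kappa\geq 5$.
\end{abstract}

\section{Introduction}

For elliptic modular forms mod $p$, the kernel of Ramanujan's operator
$$
\theta:\ \sum a(n)q^n\longmapsto \sum n\,a(n)q^n
$$
was determined by Serre \cite{Se} and Katz \cite{Ka}: a form of filtration $k$
is killed by $\theta$ exactly if it is a $p$-th power, that is, congruent to
$G(pz)$ with $G$ of weight $k/p$. In degree $n$ one has the operators
$$
\Theta^{[j]}:\ \sum_T a(T)q^T\longmapsto \sum_T T^{[j]}a(T)q^T
\qquad (1\leq j\leq n),
$$
where $q^T=e^{2\pi i\,\tr(TZ)}$ and $T^{[j]}$ is the matrix of minors of size
$j$. The congruence $\Theta^{[r+1]}(F)\equiv 0$ says that $a(T)$ vanishes
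mod $p$ unless $T$ has rank at most $r$ over $\F_p$. The case $r=0$ is close to
the elliptic one, see \cite{We}.

For $0<r<n$, B\"ocherer, Kodama and Nagaoka \cite{BKN} constructed elements of
the kernel from theta series, and in degree two they bounded its dimension from
below in the weights $\frac{p+1}{2}$ and $\frac{3p+1}{2}$. Eisenstein series
give further examples \cite{NT}. B\"ocherer, Kikuta and Takemori \cite{BKT}
proved restrictions on the small weights which can occur, computed tables, and
singled out the weights with $2k\equiv r \bmod p$. Related results on weights
are in \cite{Ya,Or}, and a structure theorem for the much smaller class of
mod $p$ singular forms is in \cite{BK}.

The purpose of this paper is to describe the whole kernel. As in \cite{BKN}
there is a ``weak'' version of the problem, in which one may raise the weight,
and a ``strong'' version, in which the weight is fixed.

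We solve the weak version for all $n$, all $r$ and all odd $p$
(Theorem \ref{weak}). A level one form $F$ of weight $k$ satisfies
$\Theta^{[r+1]}(F)\equiv0$ if and only if
$$
F(Z)\equiv\sum_i\theta_i(Z)\,G_i(pZ),
$$
where the $\theta_i$ are theta series of rank $r$ and the $G_i$ are modular
forms of weight $k/p+O(1)$, all of level prime to $p$. The $\theta_i$ are
singular forms in the sense of Freitag \cite{Fr}. Thus singular forms and
$p$-th powers together account for all such congruences. The proof also shows
that the kernel makes up a positive proportion of all modular forms of large
weight, and we compute this proportion.

We treat the strong version for $r=1$ (Theorem \ref{strong}). In degree two
this is the case of the operator $\Theta=\Theta^{[2]}$, and the result is as
follows (Theorem \ref{deg2}). Let $W^\pm_\kappa$ be the spaces of modular forms
of weight $\kappa$ for the two even Weil representations of $Sp(2,\F_p)$; they
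embed into $M_\kappa(\Gamma_0^2(p),\chi_p)$. For $p\geq7$ and $\kappa\geq5$,
the kernel of $\Theta$ in weight $p\kappa-\frac{p-1}{2}$ is the sum of their
reductions, and its dimension is
$$
\dim W_\kappa^++\dim W_\kappa^--\dim M_{\kappa-\frac{p-1}{2}}(\Gamma^2).
$$

We regard the kernel as a sheaf of modules over the $p$-th powers and show that
theta series generate it locally. At ordinary points this follows from Chai's
theorem on Hecke orbits \cite{Ch}. At the boundary we use that some Hecke
correspondences are contracting, an idea familiar from \cite{Pi}. For $r=1$ a
Wronskian handles the remaining points. The bound on $\kappa$, which does not
depend on $p$, comes from a vanishing theorem, in the spirit of Lan and Suh
\cite{LS}. A first sign of the product structure appears in \cite{BKT}, where
certain Fourier--Jacobi coefficients of $F$ are shown to have theta components
in the kernel of $\Theta^{[1]}$.

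We do not settle the strong version for $r\geq2$, and for $\kappa\leq4$ we prove
only an inequality in the dimension formula.

\section{Preliminaries}

\subsection{Siegel modular forms}

The symbols $\Gamma^n$, $\Gamma_0^n(p)$, $M_k(\Gamma,\chi)$, $\Lambda_n$ and
$\chi_p$ are used as in \cite{BKN}, and $\Gamma(N)$ is the principal congruence
subgroup. The prime $p$ is always odd. We fix a valuation ring $\cO$ of
$\overline\Q\subset\mathbb C$ above $p$, with residue field
$\F=\overline\F_p$ and maximal unramified subring $\cO^{\rm ur}$. A form is
\emph{integral} if its Fourier coefficients lie in $\cO$, and $\equiv$ means
equality of Fourier expansions over $\F$. A series with $p$-integral exponents
$T$ is \emph{supported on} $\Omega\subset\mathrm{Sym}_n(\F_p)$ if only exponents
with reduction $\overline T\in\Omega$ occur.

We fix an odd prime $\ell$ which is a primitive root mod $p$. Then
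\begin{equation}\label{orders}
p\nmid \sharp Sp(n,\Z/\ell^a)\ \text{ if } p\geq 2n+3,\qquad
p\nmid \sharp Sp(n,\Z/(2\ell)^a)\ \text{ if } p>2^n+1.
\end{equation}

For the following facts see \cite[Ch.~IV, V]{FC} and \cite[\S7.2]{Lan}. For
$N\geq3$ prime to $p$, let $X_N$ be the Siegel modular variety of level
$\Gamma(N)$ over $\F$. It is smooth and irreducible of dimension
$\nu=\frac{n(n+1)}2$. Its minimal compactification $X_N^*$ is normal and carries
the ample line bundle $\omega$. We put
$$
R_N=\bigoplus_kR_{N,k},\qquad R_{N,k}=H^0(X_N^*,\omega^k).
$$
An element of $R_{N,k}$ is determined by its Fourier expansion. The reductions
of the integral forms in $M_k(\Gamma(N))$ lie in $R_{N,k}$ and exhaust it for
large $k$. The space $M_k(\Gamma(N))$ has a basis with coefficients in $\Z$
\cite{Sh}. Hence, as $G$ runs over its integral elements, the series $G(pZ)$ and
$G(Z)^p$ run over the same set of reductions.

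The group $\cG=Sp(n,\Z[1/\ell])$ acts on $X_\infty=\varprojlim X_{\ell^a}$ and
on $R=\bigcup_aR_{\ell^a}$, compatibly with reduction. The invariants of
$\Gamma(\ell^a)$ in $R$ are $R_{\ell^a}$, and we write $R_1$ for the invariants
of $\Gamma^n$. The Hasse invariant $A\in R_{1,p-1}$ has expansion $1$, and the
ordinary locus is given by $A\neq0$.

Fourier expansions of level $N$ lie in the completed local ring
$\F[[q^{T_1},\dots,q^{T_\nu}]]$ at a point of a smooth toroidal
compactification, where the $T_i$ are a basis of $N^{-1}\Lambda_n$. Let $\cL$ be
its fraction field. Local parameters at that point are a $p$-basis both of
$\cL$ and of $\F(X_N)$. Therefore
\begin{equation}\label{pbasis}
\F(X_N)\otimes_{\F(X_N)^p}\cL^p=\cL=
\bigoplus_{\overline T\in\mathrm{Sym}_n(\F_p)}\cL^p\,q^T.
\end{equation}

\subsection{Congruences}

We use the $q$-expansion principle in the following form (cf.\
\cite[\S8]{BK}, \cite[\S5.3]{BKN}). Let $p\nmid N$. If a form for
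$\Gamma_0^n(p)\cap\Gamma(N)$ is integral, or congruent to zero, then so are its
translates under $\Gamma_0^n(p)$.

\begin{Lem}\label{equiv}
Let $f\in M_\kappa(\Gamma_0^n(p)\cap\Gamma(N),\chi_p^r)$ be integral. Suppose
that $f\equiv F\in R_{N,k}$ with $k\equiv\kappa+r\frac{p-1}2 \bmod (p-1)$. Then
for all $g\in\Gamma_0^n(p)$ the form $\chi_p^r(g)f|g$ is integral and congruent
to $F|g$.
\end{Lem}

\begin{proof}
After multiplication by a power of $A$ we may assume that $k\geq\kappa$ and that
$F$ has an integral lift $\tilde F$. The theta series $\mathcal E$ of the root
lattice $A_{p-1}$ has weight $\frac{p-1}2$ and character $\chi_p$, and
$\mathcal E\equiv1$ \cite{BN}. Apply the principle to $f\mathcal E^j$ and to
$f\mathcal E^j-\tilde F$, where $k=\kappa+j\frac{p-1}2$.
\end{proof}

\subsection{Lattices and theta series}

For an $n$-tuple $x$ of vectors in a quadratic space, $Q(x)$ denotes half its
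Gram matrix. A \emph{tame theta series of rank $r$} is a series
$\sum_{x\in x_0+M^n}q^{Q(x)}$, where $M$ is a positive definite lattice of rank
$r$ with $M\otimes\Z_{(p)}$ unimodular, and $x_0\in(M\otimes\Z_{(p)})^n$. It has
weight $r/2$ and level prime to $p$.

Let $D$ be a nondegenerate quadratic space of dimension $r$ over $\F_p$, and put
$\Omega(D)=\{Q(\gamma)\mid\gamma\in D^n\}$. For $r\geq1$ there are two such
spaces. The union of the sets $\Omega(D)$ is the set $\Omega_r$ of symmetric
matrices of rank at most $r$. We choose an even positive definite lattice $L$
whose discriminant form $L^\sharp/L$ is $(D,Q/p)$, see \cite{Ni}. Its rank $m$ is
even. A \emph{test function} is a locally constant function
$\varphi:(L\otimes\Q_\ell)^n\to\cO$ with compact support. We put
$$
\theta_{\varphi,\gamma}=\sum_{x\in\gamma+L[1/\ell]^n}\varphi(x)q^{Q(x)},\qquad
\theta_\varphi=(\theta_{\varphi,\gamma})_{\gamma\in D^n},\qquad
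\vartheta_\varphi(Z)=\sum_{\gamma}\theta_{\varphi,\gamma}(pZ).
$$
The series $\theta_{\varphi,\gamma}(pZ)$ is supported on the single matrix
$Q(\gamma)$. The theta transformation formula reads
$$
\theta_\varphi|_{m/2}\,g=\rho_D(g)\,\theta_{\varphi^g}\qquad(g\in\Gamma^n).
$$
Here $\rho_D$ is the Weil representation of $D$, which is unitary and factors
through $Sp(n,\F_p)$. The map $\varphi\mapsto\varphi^g$ is the Weil
representation at $\ell$; it preserves test functions, and each of them is fixed
by some $\Gamma(\ell^a)$. For $g\in\Gamma_0^n(p)$ let $g'\in\Gamma^n$ be its
conjugate under $Z\mapsto pZ$. Then $\rho_D(g')$ multiplies the sum of the
coordinates by $\chi_p^r(g)$, so that
\begin{equation}\label{trafo}
\vartheta_\varphi|_{m/2}\,g=\chi_p^r(g)\,\vartheta_{\varphi^{g'}}.
\end{equation}

\begin{Lem}\label{thetabar}
The series $\vartheta_\varphi$ is congruent to an element $\bt_\varphi\in R$ of
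weight $p\frac m2-r\frac{p-1}2$. The $\F$-span of the $\bt_\varphi$ is stable
under $\cG$.
\end{Lem}

\begin{proof}
Over $\Z_{(p)}$ the lattice $(L^\sharp,pQ)$ is the orthogonal sum of a
unimodular lattice of rank $r$ and a unimodular lattice of rank $m-r$ scaled by
$p$. Hence there is a finite decomposition
\begin{equation}\label{split}
\vartheta_\varphi(Z)=\sum_ic_i\,\theta_i(Z)\theta_i'(pZ)
\equiv\sum_ic_i\,\theta_i\cdot(\theta_i')^p\qquad(c_i\in\cO)
\end{equation}
with tame theta series $\theta_i$, $\theta_i'$ of ranks $r$, $m-r$. The right
side has the stated weight and some level $N$ prime to $p$. Now $\Gamma_0^n(p)$
maps onto $Sp(n,\Z/N)$. So (\ref{trafo}) and Lemma \ref{equiv} show that the
reduction has $\ell$-power level and that the span is stable under $\Gamma^n$.
It is visibly stable under $Z\mapsto Z[U]$ for $U\in GL(n,\Z[1/\ell])$. These
substitutions and $\Gamma^n$ generate $\cG$.
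\end{proof}

\section{Weak structure theorem}

\begin{Thm}\label{weak}
Let $p$ be an odd prime and $0\leq r<n$. There are a constant $c$ and a level
$N$ prime to $p$, depending only on $n$ and $p$, such that for integral
$F\in M_k(\Gamma^n)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Theta^{[r+1]}(F)\equiv0$.
\item[(ii)] $F(Z)\equiv\sum_i\theta_i(Z)G_i(pZ)$, a finite sum with tame theta
series $\theta_i$ of rank $r$ and integral modular forms $G_i$ of a common
weight $w\in\frac12\Z$, $w\leq\frac kp+c$, all of level $N$.
\end{itemize}
For $p\geq2n+3$ they are also equivalent to
\begin{itemize}
\item[(iii)] $F\equiv f$ for an integral $f\in M_\kappa(\Gamma_0^n(p),\chi_p^r)$
with $\kappa\leq\frac kp+c$ and $\Theta^{[r+1]}(f)=0$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{density}
Let $k\to\infty$ with $nk$ even. The dimension of the kernel of $\Theta^{[r+1]}$
on the reduction of $M_k(\Gamma^n)$, divided by $\dim M_k(\Gamma^n)$, tends to
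$p^{-\nu}\,\sharp\Omega_r$. For $\Theta^{[n]}$ this limit is
$1-\prod_{i=1}^{\lceil n/2\rceil}(1-p^{1-2i})$.
\end{Thm}

\begin{Rem}
A sum as in (ii) is congruent to a form of weight $pw+\frac r2$ and level prime
to $p$. So the bound on $w$ is sharp apart from the constant $c$, which our
proof does not make explicit. The operators of \cite[\S4]{BKT} give a form $f$
with $F\equiv f$ and $\Theta^{[r+1]}(f)=0$, but of level $p^2$ and weight $k$.
\end{Rem}

\subsection{Some generalities}

We shall need lower degrees as well, so we now allow any $r\geq0$. Fix one or
both of the spaces $D$ of dimension $r$, and let $\Omega$ be the union of the
corresponding sets $\Omega(D)$. Until \S\ref{lifting}, $N$ and $N'$ denote large
powers of $\ell$. We consider the weights
$$
k=p\kappa-r\,\frac{p-1}2\qquad(\kappa\in\Z),
$$
which are those with $2k\equiv r\bmod p$. Let $K\subset R$ be the span of the
forms of these weights which are supported on $\Omega$. It is a module over the
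ring $R^p$ of $p$-th powers. Let $S\subset K$ be the submodule generated by the
$\bt_\varphi$ for the chosen spaces $D$. Put $K_N=K\cap R_N$ and $S_N=S\cap R_N$.

We grade these modules by $\kappa$ and let $G\in R_N$ act as multiplication by
$G^p$. They are then finitely generated graded $R_N$-modules and define coherent
sheaves
$$
\cS_N\subset\cK_N\subset\cF=\mathrm{Frob}_*\,\omega^{-r(p-1)/2}
$$
on $X_N^*$. On $X_N$ the sheaf $\cF$ is locally free. After trivializing
$\omega$, its fibre at a closed point $x$ is $\cO_x/\fm_x^{[p]}$, where $\cO_x$
is the local ring and $\fm_x^{[p]}$ is generated by the $p$-th powers of local
parameters.

\begin{Lem}\label{rank}
For large $N$ both $S_N$ and $K_N$ have rank $\sharp\Omega$. The module $K$ is
stable under $\cG$.
\end{Lem}

\begin{proof}
By (\ref{pbasis}), forms of our weights are independent over $R_N^p$ exactly if
their expansions are independent over $\cL^p$. So $K_N$ has rank at most
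$\sharp\Omega$.

For each element of $\Omega$ choose $x\in(L^\sharp)^n$ such that $pQ(x)$ reduces
to it, and let $\varphi$ be the characteristic function of
$x+\ell^a(L\otimes\Z_\ell)^n$. As $a\to\infty$, the series $\vartheta_\varphi$
tends coefficientwise to $q^{pQ(x)}$. Split these $\sharp\Omega$ series into
their components for $\overline T\in\Omega$. The determinant of the components
tends to a monomial, so it is nonzero mod $p$ for large $a$. This gives
$\sharp\Omega$ independent elements of $S$.

It follows that a form $F$ of one of our weights lies in $K$ exactly if
$G^pF\in S$ for some form $G\neq0$. This condition is $\cG$-stable by
Lemma \ref{thetabar}.
\end{proof}

\subsection{Ordinary points and boundary points}

\begin{Lem}\label{ordinary}
Finitely many $\bt_\varphi$ generate $\cK_N$ at all ordinary points of $X_N$,
for all large $N$.
\end{Lem}

\begin{proof}
Call a point of $X_\infty$ good if the $\bt_\varphi$ span a subspace of
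dimension $\sharp\Omega$ in the fibre of $\cF$. At such a point they generate a
direct summand of $\cF$ of rank $\sharp\Omega$, which must be $\cK_N$. The good
locus is open, nonempty by Lemma \ref{rank}, and $\cG$-stable. Any finite set of
the $\bt_\varphi$ lies in a finite dimensional $\Gamma^n$-stable space of such
series. So the good locus is the preimage of an open subset of the moduli space
of level one. The complement of this subset is a proper closed set, stable under
the Hecke correspondences coming from $\cG$.

By Chai's theorem \cite{Ch}, the $\ell$-power Hecke orbit of an ordinary point
is Zariski dense. The same holds for the $\cG$-orbit, because the former is
contained in the union of the latter and its image under $T(\ell)$. Hence all
ordinary points are good. Finitely many $\varphi$ suffice by quasi-compactness.
\end{proof}

\begin{Lem}\label{boundary}
Let $U$ stand either for the locus $A\neq0$ or for the whole space. Suppose that
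in every degree at most $n$, finitely many $\bt_\varphi$ generate $\cK_N$ on
$U\cap X_N$ for all large $N$. Then $\cS_N=\cK_N$ on $U\subset X_N^*$ for large
$N$.
\end{Lem}

\begin{proof}
A series $\vartheta_\varphi$ of degree $n-s$ is the image under the Siegel
operator $\Phi^s$ of one of degree $n$: extend $\varphi$ by the characteristic
function of $(L\otimes\Z_\ell)^s$. Take $N$ so large that the extensions of all
the given generators have level $N$.

Suppose that $\cK_N/\cS_N$ is nonzero on $U$, and let $x$ be a geometric generic
point of a component of its support in $U$. It lies on a boundary stratum of
degree $n-s$ with $s\geq1$. Using $\Gamma^n$, we may assume that this is the
standard stratum, to which forms are restricted by $\Phi^s$. Lift $x$ to
compatible points of the standard strata at all levels $N'\geq N$, and let
$B_{N'}$ be the completed strict local rings. We trivialize $\omega$ by a
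generator coming from the stratum. The completed stalks
$\hat S_{N'}\subset\hat K_{N'}$ are then $B_{N'}^p$-submodules of $B_{N'}$, and
$\hat K_N/\hat S_N$ is nonzero of finite length. Write $B_\infty$,
$\hat K_\infty$, $\hat S_\infty$ for the unions over $N'$.

The module $S_N$ consists of the $\Gamma(N)$-invariants of $S_{N'}$. Since
completion is flat, $\hat S_N$ consists of the elements of $\hat S_{N'}$ fixed
by the stabilizer of $x$ in $\Gamma(N)$. The same holds for $K$ and $B$, so
\begin{equation}\label{descent}
\hat S_\infty\cap B_N=\hat S_N,\qquad \hat K_\infty\cap B_N=\hat K_N.
\end{equation}

By \cite[V.2.7]{FC}, $B_N$ is the ring of formal Fourier--Jacobi series
$$
\sum_{0\leq t\in N^{-1}\Lambda_s}\psi_t(\tau,z)\,e^{2\pi i\,\tr(t\tau')}
$$
which are invariant under the level $N$ subgroup of $GL(s,\Z)$. Here $\psi_t$ is
a theta function of index $t$ over the completed local ring of the stratum, and
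$\psi_0$ is the restriction to the stratum. Let $g\in\cG$ be the substitution
$$
(\tau,z,\tau')\longmapsto(\tau,\ell z,\ell^2\tau').
$$
It is the identity on the standard strata. So $g^{\pm1}$ act on $B_\infty$ and
preserve $\hat S_\infty$ and $\hat K_\infty$. Moreover $g$ maps $B_N$ into
itself and multiplies all indices $t$ by $\ell^2$.

Let $F\in\hat K_N$. As $\Phi^s$ respects the support condition, the term
$\psi_0$ of $F$ lies in the completed kernel sheaf of degree $n-s$. By the choice
of $N$ we can subtract an element of $\hat S_N$ and assume $\psi_0=0$. By
(\ref{descent}) we have $F|g^a\in\hat K_N$ for all $a\geq0$.

The series with $\psi_t=0$ for $\tr(t)<b$ form a decreasing family of ideals of
$B_N$ with zero intersection. By Chevalley's lemma, any power of the maximal
ideal contains one of them. Hence $F|g^a\to0$ in $B_N$. By the Artin--Rees lemma
and the finite length of $\hat K_N/\hat S_N$, we get $F|g^a\in\hat S_N$ for large
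$a$. Then $F\in\hat S_\infty\cap B_N=\hat S_N$. Thus $\hat K_N=\hat S_N$, a
contradiction.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{weak}]
Each of (ii) and (iii) obviously implies (i). For the converse take
$\Omega=\Omega_r$. By Lemmas \ref{ordinary} and \ref{boundary} there is an $e$
with $A^{pe}K_N\subset S_N$. As $S_N$ is finitely generated, it lies in
$\sum_iR_{N'}^p\bt_{\varphi_i}$ for some $N'$ and finitely many $\varphi_i$ fixed
by $\Gamma(N')$.

Let $F$ satisfy (i). For a suitable $0\leq j<p$ the form $A^jF$ lies in $K_N$.
So $A^{j+pe}F$ lies in $S_N$, in the degree $\kappa$ given by
$$
p\kappa-r\tfrac{p-1}2=k+(j+pe)(p-1).
$$
We enlarge $e$, independently of $F$, so that the coefficients in $R_{N'}$ have
large weight and therefore lift. Then
\begin{equation}\label{lift}
F\equiv f_0:=\sum_i\vartheta_{\varphi_i}(Z)\,G_i(pZ)
\in M_\kappa(\Gamma_0^n(p)\cap\Gamma(N'),\chi_p^r)
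\end{equation}
with integral $G_i$ of level $N'$. Inserting (\ref{split}) gives (ii), with
$w=\kappa-\frac r2$.

For $g\in\Gamma_0^n(p)$ the form $\chi_p^r(g)f_0|g$ has the same shape as $f_0$,
so it is supported on $\Omega_r$. It is congruent to $F$ by Lemma \ref{equiv}. If
$p\geq2n+3$, the mean of these forms satisfies (iii), by (\ref{orders}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The forms in $R_1$ whose weights lie in a given class mod $p$ make up a torsion
free $R_1^p$-module of rank $p^\nu$. The kernel is a submodule of rank
$\sharp\Omega_r$. For the class $2k\equiv r$ this follows from Lemma \ref{rank}
by Galois descent, and multiplication by $A$ transfers it to the other classes.
The domain $R_1$ is nonzero in all large weights with $nk$ even, so the
quotient of the Hilbert functions tends to the quotient of the ranks. Finally,
$\dim R_{1,k}$ and $\dim M_k(\Gamma^n)$ are both asymptotic to
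$2\dim R_{N,k}/\sharp Sp(n,\Z/N)$. Hence the reduction of $M_k(\Gamma^n)$ has
codimension $o(k^\nu)$ in $R_{1,k}$. The last assertion is the usual count of
nonsingular symmetric matrices.
\end{proof}

\section{Strong structure theorem}

In this section $r=1$, $p>2^n+1$ and
$$
k=p\kappa-\frac{p-1}2.
$$
Note that $p\geq2n+3$. For $\varepsilon=\pm$ let $D^\varepsilon$ be $\F_p$ with
the form $u\gamma^2$, where $\left(\frac up\right)=\varepsilon$. Then
$\Omega(D^\varepsilon)$ consists of the matrices $u\gamma\,{}^t\gamma$ with
$\gamma\in\F_p^n$. Let $V_k$ be the kernel of $\Theta^{[2]}$ on $R_{1,k}$, that
is, the subspace supported on $\Omega_1$. Let $V_k^\varepsilon$ be the subspace
supported on $\Omega(D^\varepsilon)$.

Let $W_\kappa^\varepsilon$ be the space of holomorphic vector-valued modular
forms $h=(h_\gamma)_{\gamma\in\F_p^n}$ with
$$
h|_\kappa\,g=\rho_{D^\varepsilon}(g)h\quad(g\in\Gamma^n),\qquad
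h_{-\gamma}=h_\gamma.
$$
As in (\ref{trafo}), the form
$$
f_h(Z)=\sum_\gamma h_\gamma(pZ)
$$
lies in $M_\kappa(\Gamma_0^n(p),\chi_p)$. For $n=1$ one obtains the plus and
minus spaces of \cite{BB}. The series $h_\gamma(pZ)$ is supported on
$u\gamma\,{}^t\gamma$, and this matrix determines $\pm\gamma$. So $h$ and $f_h$
have the same coefficients up to factors $2$. The reductions of the integral
$f_h$ therefore form an $\F$-vector space $\widetilde W_\kappa^\varepsilon$ of
dimension $\dim W_\kappa^\varepsilon$.

\begin{Thm}\label{strong}
Let $p>2^n+1$ and $k=p\kappa-\frac{p-1}2$.
\begin{itemize}
\item[(a)] For all $\kappa$ we have $\widetilde W_\kappa^\pm\subset V_k^\pm$ and
$V_k^+\cap V_k^-=\{A^{\frac{p-1}2}G^p\mid G\in R_{1,\kappa-\frac{p-1}2}\}$.
\item[(b)] For $\kappa$ large in terms of $n$ and $p$ we have
$V_k=\widetilde W_\kappa^++\widetilde W_\kappa^-$.
\item[(c)] For all $\kappa\geq2n+1$ we have $V_k^\pm=\widetilde W_\kappa^\pm$.
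\end{itemize}
\end{Thm}

We write $K^\pm$, $\cK^\pm$ and $K$, $\cK$ for the modules and sheaves attached
to $\Omega(D^\pm)$ and to $\Omega_1$. Their ranks are $d=\frac{p^n+1}2$ and $p^n$.

\subsection{Determinants of theta series}

Fix $\varepsilon$. For even $\Z$-valued test functions
$\varphi_1,\dots,\varphi_d$ put
$$
\delta=\det(\theta_{\varphi_i,\gamma})_{1\leq i\leq d,\ \gamma\in\F_p^n/\pm1}.
$$
The group $Sp(n,\F_p)$ is perfect, so the even and odd parts of
$\rho_{D^\varepsilon}$ have trivial determinant. Hence $\delta$ is a modular form
of weight $dm/2$ and $\ell$-power level, with coefficients in $\Z$. The next
lemma is a variant of Moret-Bailly's key formula \cite{MB}.

\begin{Lem}\label{delta}
The reductions of the forms $\delta$ have no common zero on $X_\infty$.
\end{Lem}

\begin{proof}
We work with the moduli schemes over $\cO^{\rm ur}$ and the universal abelian
scheme $\mathcal A$. The even lattice $L$ defines a symmetric, rigidified,
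relatively ample line bundle $\mathcal P$ on $\mathcal A\otimes L$. Its direct
image is locally free of rank $p^n$ and commutes with base change. At every point
of $\mathbb H_n$ it has as a basis the Jacobi theta functions of the cosets
$\gamma+L^n$.

Along an $\ell$-power torsion section $a$, an $\ell$-power of $\mathcal P$ is
canonically trivial. Up to a common root of unity, the values of these theta
functions at $a$ are the $\theta_{\varphi_a,\gamma}$, where $\varphi_a$ is an
additive character restricted to a coset of $(L\otimes\Z_\ell)^n$. The
$\varphi_a$ span all test functions over $\cO$. For a $p^n$-tuple $\mathbf a$ of
such sections, consider the integral modular form
$\Delta_{\mathbf a}=\det(\theta_{\varphi_{a_i},\gamma})_{i,\,\gamma\in\F_p^n}$.
By multilinearity and the limit argument of Lemma \ref{rank}, not all
$\Delta_{\mathbf a}$ are congruent to zero.

Let $x$ be a closed point of $X_\infty$. The $\ell$-power torsion points are
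dense in the fibre of $\mathcal A\otimes L$ at $x$. So we can choose $\mathbf a$
such that evaluation of the sections of $\mathcal P$ at $\mathbf a$ is an
isomorphism on an open neighbourhood $\mathcal V$ of $x$ in the moduli scheme
over $\cO^{\rm ur}$. Then all quotients $\Delta_{\mathbf a'}/\Delta_{\mathbf a}$
are regular above $\mathcal V$, which forces $\Delta_{\mathbf a}\not\equiv0$.
Also $\Delta_{\mathbf a}$ has no zero on the generic fibre of $\mathcal V$. Its
divisor on $\mathcal V$ is therefore empty, and $\Delta_{\mathbf a}(x)\neq0$.

Now write each $\varphi_{a_i}$ as an $\cO$-combination of even and of odd
$\Z$-valued functions. Then $\Delta_{\mathbf a}$ becomes an $\cO$-combination of
products $\delta\delta^-$, where $\delta^-$ is the analogous determinant of $d-1$
odd functions. So some $\delta$ does not vanish at $x$.
\end{proof}

By quasi-compactness, finitely many $\delta$ have no common zero on $X_N$ for
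large $N$.

We next introduce differential operators near a closed point $x\in X_N$. Let
$\mathfrak t$ be the Lie algebra of the universal abelian scheme. The
Kodaira--Spencer map identifies $\mathrm{Sym}^2\mathfrak t$ with the tangent
bundle; we write $\partial_{v,w}$ for the vector field $vw$. Over $\cL$ the
bundle $\mathfrak t$ has its canonical basis, which is fixed by the $p$-th power
map $v\mapsto v^{[p]}$. In the corresponding coordinates
$$
\partial_{v,w}\,q^T=({}^tvTw)\,q^T.
$$
Choose a basis $v_1,\dots,v_n$ of $\mathfrak t$ near $x$, with coordinate matrix
$b\in GL(n,\cL)$. It trivializes $\omega$, and a form $F$ of weight $k$ becomes
the function $(\det b)^kF$. There are $d$ vectors $\alpha\in\{0,\dots,p-1\}^n$
with $|\alpha|=\sum\alpha_i$ even. For each of them choose a product
$\partial^\alpha$ of $|\alpha|/2$ operators $\partial_{v_i,v_j}$ in which each
$v_i$ occurs $\alpha_i$ times.

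By the Leibniz rule, any product of operators $\partial_{v,w}$ acts on
$(\det b)^k\cL^pq^T$ as multiplication by $P(\overline T)$. Here $P$ is a
polynomial over $\cL$ in the entries of $T$, which depends only on the product
and on $k\bmod p$. Its top degree part is the product of the linear forms
${}^tvTw$. Let $P_\alpha$ be the polynomial of $\partial^\alpha$.

\begin{Prop}\label{wronski}
In this trivialization
$\det(\partial^\alpha\bt_{\varphi_i})_{i,\alpha}=c\,\delta^p$ with
$c\in\F_p^\times$. Hence $\cK^\varepsilon$ is a subbundle of $\cF$ on $X_N$, with
basis $\bt_{\varphi_1},\dots,\bt_{\varphi_d}$ wherever $\delta\neq0$.
\end{Prop}

\begin{proof}
The weight of $\bt_{\varphi_i}$ is $k_0=p\frac m2-\frac{p-1}2$. Splitting these
series according to $\pm\gamma$, we find that the determinant is
$$
2^{d-1}(\det b)^{dk_0}\cdot
\det\big(P_\alpha(u\gamma\,{}^t\gamma)\big)_{\alpha,\gamma}\cdot\delta(pZ).
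$$
Filter the even functions $\F_p^n\to\cL$ by their degree as polynomials. The
associated graded space is the even part of
$\cL[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p)$, with basis $y^\alpha$. The function
$P_\alpha(uy\,{}^ty)$ has leading term $u^{|\alpha|/2}({}^tby)^\alpha$. The
algebraic group $GL_n$ acts on the graded space, and the determinant of this
action is $\det^e$ with $ne=\sum_\alpha|\alpha|$. The symmetry
$\alpha_i\mapsto p-1-\alpha_i$ gives $e=d\frac{p-1}2$. So the middle determinant
is $(\det b)^e$ times an element of $\F_p^\times$. Since $dk_0+e=pdm/2$, the
formula follows.

The operators $\partial^\alpha$ preserve $\fm_x^{[p]}$. So $\delta(x)\neq0$
implies that the $\bt_{\varphi_i}$ are independent in the fibre of $\cF$. Now
use Lemmas \ref{rank} and \ref{delta}.
\end{proof}

\subsection{Comparison of the two signs}

We need the local shape of the Hasse invariant. By Norman and Oort \cite{NO},
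the Hasse--Witt matrix of the universal deformation of a closed point is
$H+\mathbf tC$. Here $\mathbf t$ is a symmetric matrix of formal parameters, and
the columns of the constant matrix $\binom HC$ span a Lagrangian subspace. Thus
$C$ maps $\ker H$ isomorphically onto $(\mathrm{im}\,H)^\perp$. Put
$a=\dim\ker H$. After a linear change of parameters, the term of lowest order of
$A$ is a nonzero multiple of
\begin{equation}\label{hasse}
\det(t_{ij})_{1\leq i,j\leq a}.
\end{equation}
In particular the divisor $A=0$ is reduced, and its smooth points are those with
$a=1$.

\begin{Prop}\label{sum}
On $X_N$ we have $\cK=\cK^++\cK^-$.
\end{Prop}

\begin{proof}
The form $A^{(p-1)/2}$ lies in $K^+\cap K^-$, and this module has rank one by
(\ref{pbasis}). By (\ref{hasse}) its local expansion contains the monomial
$(t_{11}\cdots t_{aa})^{(p-1)/2}$, so it is nonzero in every fibre of $\cF$. It
therefore spans a line subbundle $\cK^0$ of both $\cK^+$ and $\cK^-$. Thus
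$\cK^++\cK^-\cong(\cK^+\oplus\cK^-)/\cK^0$ is locally free of rank $p^n$. As
$\cK$ is torsion free of the same rank, it suffices to prove the equality outside
codimension two. Lemma \ref{ordinary} covers the ordinary points. It remains to
show that at a smooth closed point $x$ of the divisor $A=0$, the fibres of
$\cK^+$ and $\cK^-$ meet only in a line. Let $I\subset\cO_x/\fm_x^{[p]}$ be their
intersection.

Let $v$ be a section of $\mathfrak t$ near $x$. Modulo the $2\times2$ minors of
$T$, every polynomial of degree at most $\frac{p-1}2$ is a combination of the
$P_\alpha$ with $|\alpha|\leq p-1$. So there are $c_\alpha\in\cL$ such that the
polynomial of
$$
\Psi=\partial_{v,v}^{(p+1)/2}-\sum_\alpha c_\alpha\partial^\alpha
$$
agrees with $({}^tvTv)^{(p+1)/2}$ on $\Omega_1$. For $T=u\gamma\,{}^t\gamma$ we
have
$$
({}^tvTv)^{(p+1)/2}=u^{(p+1)/2}({}^t\gamma v)^{p+1}
=\varepsilon\cdot{}^tvTv^{[p]}.
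$$
Let $\xi_{v,w}$ be the first order operator with polynomial ${}^tvTw^{[p]}$, and
write $\xi_{v,v}=\sum c_\alpha'\partial^\alpha$. On $\cK^\varepsilon$ we then have
$\Psi=\varepsilon\xi_{v,v}$, that is,
$$
\partial_{v,v}^{(p+1)/2}
=\sum_\alpha(c_\alpha+\varepsilon c_\alpha')\partial^\alpha.
$$
By Proposition \ref{wronski} and Cramer's rule, $c_\alpha\pm c_\alpha'\in\cO_x$.
Hence $\Psi$ and $\xi_{v,v}$ are regular at $x$ and act on $\cO_x/\fm_x^{[p]}$.
On $I$ we have $\xi_{v,v}=\Psi=-\xi_{v,v}$, so $\xi_{v,v}$ kills $I$. Replace $v$
by $v+\lambda w$ with $\lambda\in\F$ and compare the coefficients of $\lambda^p$.
This shows that every $\xi_{v,w}$ is regular and kills $I$.

The operator $\xi_{v,w}$ kills $A^{(p-1)/2}$, whose expansion is $1$. Therefore
$$
\xi_{v,w}=\partial+\frac{\partial(A)}{2A},\qquad\partial=\partial_{v,w^{[p]}}.
$$
By regularity these vector fields $\partial$ are tangent to the divisor $A=0$.
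The $p$-th power map has determinant $A$ and corank one at $x$. So in a suitable
basis the $w^{[p]}$ span $\langle v_1,\dots,v_{n-1},Av_n\rangle$, and the
$\partial$ span a submodule of the tangent bundle with quotient $\cO_x/A$. They
must then span all vector fields tangent to the divisor.

Take local parameters $A,t_2,\dots,t_\nu$. We have shown that $I$ is killed by
all $\partial/\partial t_i$ and by $A\,\partial/\partial A+\frac12$. So $I$ is
spanned by $A^{(p-1)/2}$.
\end{proof}

\subsection{Proof of (a) and (b)}

Let $h\in W_\kappa^\varepsilon$ be integral, and let $\delta_i$ be the
determinant obtained from $\delta$ on replacing $\theta_{\varphi_i}$ by $h$. It
is an integral modular form of $\ell$-power level. Cramer's rule gives
$\delta h=\sum\delta_i\theta_{\varphi_i}$, and so
$$
\delta(pZ)f_h(Z)=\sum_i\delta_i(pZ)\,\vartheta_{\varphi_i}(Z).
$$
Thus $f_h$ is congruent to a meromorphic section of $\omega^k$ which is regular
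where $\delta\neq0$. By Lemma \ref{delta} it is regular on $X_N$. By Koecher's
principle and Lemma \ref{equiv} it lies in $R_{1,k}$. (For $n=1$, apply
Lemma \ref{equiv} after multiplying by a power of the discriminant function, and
read off regularity at the cusp from the expansion.) Hence
$\widetilde W_\kappa^\varepsilon\subset V_k^\varepsilon$.

An element of $V_k^+\cap V_k^-$ has the form $A^{(p-1)/2}G^p$ with $G$
meromorphic, because $K^+\cap K^-$ has rank one. As the divisor of $A$ is
reduced, $G$ is holomorphic. It is invariant under $\Gamma^n$ because $G^p$ is.
This proves (a).

The following consequence of Lemma \ref{equiv} will be used twice.

\begin{Rem}\label{mean}
Let $h$ be integral and satisfy the conditions defining $W_\kappa^\varepsilon$
only for $g\in\Gamma(N)$, where $p\nmid\sharp Sp(n,\Z/N)$. Suppose that
$f_h\equiv F\in R_{N,k}$. Let $h^\natural\in W_\kappa^\varepsilon$ be the mean of
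the forms $\rho_{D^\varepsilon}(g)^{-1}h|g$. Then $f_{h^\natural}$ is the mean of
the $\chi_p(g)f_h|g$ for $g\in\Gamma_0^n(p)$. So it is integral and congruent to
the mean of the $F|g$.
\end{Rem}

By Propositions \ref{wronski} and \ref{sum}, Lemma \ref{boundary} applies with
$U=X_N^*$ to each of $\Omega(D^+)$, $\Omega(D^-)$ and $\Omega_1$. In each case
$K_N$ and $S_N$ therefore agree in large weights. So for large $\kappa$, every
$F\in V_k$ has an expression (\ref{lift}) in weight exactly $\kappa$, and for
$F\in V_k^\varepsilon$ only $D^\varepsilon$ is needed. We may take the
$\varphi_i$ even, since $\vartheta_\varphi=0$ for odd $\varphi$. The terms
belonging to one sign add up to $f_h$ with $h=\sum G_i\theta_{\varphi_i}$. Now
Remark \ref{mean} gives (b), and also
\begin{equation}\label{large}
V_k^\varepsilon=\widetilde W_\kappa^\varepsilon\qquad\text{for large }\kappa.
\end{equation}

\subsection{Lifting of cusp forms}\label{lifting}

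We use Hara's form of the Kawamata--Viehweg vanishing theorem
\cite[Cor.~3.8]{Ha}. Let $Y$ be smooth and projective over $\F$ with
$\dim Y<p$. Let $B$ be a simple normal crossing divisor such that $(Y,B)$ lifts
mod $p^2$. If $\Delta$ is an ample $\Q$-divisor whose fractional part is
supported on $B$, then $H^1(Y,K_Y+\lceil\Delta\rceil)=0$.

\begin{Prop}\label{cusp}
Let $\kappa\geq n+2$, and let $F\in V_k^\varepsilon$ have only positive definite
exponents. Then $F\equiv f_h$ for an integral cusp form
$h\in W_\kappa^\varepsilon$.
\end{Prop}

\begin{proof}
We attach to $F$ a Jacobi form mod $p$ of very small index and lift that form.

\emph{Step 1: Jacobi forms of small index.}
Fix a smooth projective $GL(n+1,\Z)$-admissible cone decomposition in degree
$n+1$ which gives a simple normal crossing boundary. We identify its rays with
their primitive integral generators $v\geq0$. One of them is
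$v_0=\mathrm{diag}(0,\dots,0,1)$. Let $\varpi$ be a polarization function,
normalized by $\varpi(v_0)=1$. It is invariant, linear on each cone, positive
away from $0$, and satisfies $\varpi(v+w)\geq\varpi(v)+\varpi(w)$. It is bounded
on the set of rays, since these form finitely many orbits.

Let $N$ be a power of $2\ell$ divisible by $8$, and consider the toroidal
compactification of degree $n+1$ and level $N$ over $\cO^{\rm ur}$. Its boundary
components are the translates of divisors $D_v$, and $q^{\mathbf T}$ has order
$N\tr(\mathbf Tv)$ along $D_v$. Let $E$ be the boundary divisor in which the
translates of $D_v$ have multiplicity $N\varpi(v)$. By \cite[V.5.8]{FC},
$c_0\omega-E$ is ample for some $c_0$. We can take $c_0$ independent of $N$,
because $E$ is the pullback of its analogue of level $8$ under a finite map. We
let $\omega^{1/2}$ be the line bundle of the divisor of
$\sum_{y\in\Z^{n+1}}q^{y\,{}^ty}$.

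Put $Y=D_{v_0}$, and let $B$ be its intersection with the rest of the boundary.
Then $Y$ is smooth and projective of relative dimension $\frac{n(n+3)}2<p$, and
$K_Y+B=(n+2)\omega$ by adjunction. The complement $Y\setminus B$ is the universal
abelian scheme of degree $n$. For $0<\mu\in N^{-1}\Z$, the sections of
$\omega^{\kappa+1/2}(-N\mu Y)$ on $Y\setminus B$ are the Jacobi forms $\psi$ of
weight $\kappa+\frac12$, index $\mu$ and level $N$. We write their expansions with
exponents $\mathbf T$ of size $n+1$ and lower right entry $\mu$.

If $\mu\leq\frac1{2c_0}$, then
$$
\Delta=\big((\kappa-n-\tfrac32)\omega-\mu E\big)\big|_Y
$$
is ample, and its fractional part is supported on $B$. Every component of $B$ is
a $\Gamma^n$-translate of one given by a ray $v$ adjacent to $v_0$, that is, a
ray $v\neq v_0$ which spans a cone with $v_0$. So $\psi$ extends to a section of
$K_Y+\lceil\Delta\rceil$ exactly if
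\begin{equation}\label{cond}
\tr(\mathbf Tv)>\mu\varpi(v)
\end{equation}
for all such $v$ and all exponents $\mathbf T$ of all $\psi|g$, $g\in\Gamma^n$.
By the vanishing theorem, every such Jacobi form over $\F$ lifts to one over
$\cO^{\rm ur}$ which satisfies (\ref{cond}).

The lift is a cusp form. Indeed, let $w\geq0$ be rational and nonzero. For large
$C$ the matrix $w+Cv_0$ lies in a cone containing $v_0$. Hence
$$
\tr(\mathbf Tw)+C\mu\geq\mu\varpi(w+Cv_0)\geq\mu\varpi(w)+C\mu.
$$
Thus $\tr(\mathbf Tw)>0$ for all such $w$, and $\mathbf T$ is positive definite.

\emph{Step 2: the Jacobi form attached to $F$.}
As $\ell$ is a nonresidue, we may assume $u=-j$ with $j\in\{1,\ell\}$. Write
$F=\sum_\gamma\bar h_\gamma(pZ)$ with $\bar h_\gamma=\bar h_{-\gamma}$ and with
$\bar h_\gamma(pZ)$ supported on $u\gamma\,{}^t\gamma$. The exponents of
$\bar h_\gamma$ are positive definite and lie in $p^{-1}\Lambda_n$. Choose a power
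$\lambda$ of $\ell$ so large that $\mu=jp/\lambda^2$ satisfies
$\mu\leq\frac1{2c_0}$ and $\mu\varpi(v)<\frac1p$ for all rays $v$. Put
$$
\eta_\gamma(Z,z)=\sum_{y\in\Z^n,\ y\equiv\gamma\,(p)}
e^{2\pi i\left(jZ[y]/p+2j\,{}^tyz/\lambda\right)},
\qquad\psi=\sum_\gamma\bar h_\gamma\eta_\gamma.
$$
The $\eta_\gamma$ are theta functions of weight $\frac12$ and index $\mu$. On a
subgroup whose level $N$ is a suitable power of $2\ell$, they transform by the
dual of $\rho_{D^\varepsilon}$.

Let $G$ be an integral level one form of large weight. By (\ref{large}) we have
$G(pZ)F\equiv f_{h'}$ for an integral level one form $h'$. So $G\psi$ is the
reduction of the Jacobi form $\sum h'_\gamma\eta_\gamma$ of level $N$. The forms
$G$ have no common zero mod $p$. Hence $\psi$ is a Jacobi form over $\F$ of weight
$\kappa+\frac12$, index $\mu$ and level $N$.

To check (\ref{cond}) we may take $g\equiv1\bmod p$, since $p\nmid N$. Then
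$h'|g=h'$, and so $\psi|g=\sum\bar h_\gamma\cdot(\eta_\gamma|g)$. The functions
$\eta_\gamma|g$ are integral theta functions with positive semidefinite
exponents. For a ray $v\neq v_0$, the upper left block $v'$ of size $n$ is
nonzero. So for every exponent $\mathbf T$ of $\psi|g$ there is a positive
definite $T\in p^{-1}\Lambda_n$ with
$$
\tr(\mathbf Tv)\geq\tr(Tv')\geq\frac1p>\mu\varpi(v).
$$
By Step 1, $\psi$ lifts to an integral Jacobi cusp form $\tilde\psi$.

\emph{Step 3: theta decomposition.}
The theta components of $\tilde\psi$ are integral cusp forms of weight $\kappa$.
Under $\Gamma(N)$ they transform by the dual Weil representation of the lattice
$(N\Z,\mu x^2)$. Its discriminant group is the sum of a group of order $p$, with
the form $j\gamma^2/p$, and a group whose order divides a power of $2\ell$. Keep
only the components whose part prime to $p$ is zero. They form a vector
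$(h_\gamma)$ with $h_\gamma\equiv\bar h_\gamma$, which transforms by
$\rho_{D^\varepsilon}$ under $\Gamma(N')$ for a power $N'$ of $2\ell$. We replace
$h_\gamma$ by $\frac12(h_\gamma+h_{-\gamma})$ and apply Remark \ref{mean}, as we
may by (\ref{orders}).
\end{proof}

\subsection{Proof of (c)}

By (a) it suffices to show $\dim V_k^\varepsilon\leq\dim W_\kappa^\varepsilon$.
The coefficients of a level one form satisfy $a(T[U])=(\det U)^ka(T)$ for
$U\in GL(n,\Z)$. So for odd $k$ only positive definite exponents occur, and
Proposition \ref{cusp} applies.

Let $k$ be even. If $\varphi$ is the characteristic function of
$(L\otimes\Z_\ell)^n$, then $\bt_\varphi$ has level one and constant term $1$, so
its weight is even. It follows that $\kappa\equiv\frac m2\bmod2$. We argue by
induction on the degree; in degree $0$ both spaces have dimension one.

The operator $\Phi$ maps $V_k^\varepsilon$ to its analogue of degree $n-1$. By
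Proposition \ref{cusp}, the dimension of its kernel is at most that of the space
of cusp forms in $W_\kappa^\varepsilon$.

The map $h\mapsto(\Phi h_{(\gamma',0)})_{\gamma'}$ kills the cusp forms and sends
$W_\kappa^\varepsilon$ onto its analogue of degree $n-1$. Indeed, one obtains
preimages from the Klingen Eisenstein series of cusp forms of lower degree, placed
in the components $(\gamma',0,\dots,0)$. These series are well defined because
$\kappa\equiv\frac m2\bmod2$. They converge for $\kappa>2n$ and are compatible
with $\Phi$ by the estimates of \cite[\S5]{Kl}, which apply unchanged since
$\rho_{D^\varepsilon}$ is unitary. The inequality follows by induction, and
Theorem \ref{strong} is proved. \qed

\section{Degree 2 case}

As in \cite[\S6.1]{BKN}, let $\widetilde V_{k,p}$ be the kernel of $\Theta$ on
the reduction mod $p$ of $M_k(\Gamma^2)(\Z_{(p)})$.

\begin{Thm}\label{deg2}
Let $p\geq7$, $\kappa\geq5$ and $k=p\kappa-\frac{p-1}2$. Then
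$\widetilde V_{k,p}\otimes\F=\widetilde W_\kappa^++\widetilde W_\kappa^-$ and
$$
\dim_{\F_p}\widetilde V_{k,p}
=\dim W_\kappa^++\dim W_\kappa^--\dim M_{\kappa-\frac{p-1}2}(\Gamma^2).
$$
For $1\leq\kappa\leq4$ the left side is at least the right side.
\end{Thm}

\begin{proof}
By Igusa's theorem \cite{Ig}, the graded ring
$\bigoplus_kM_k(\Gamma^2)(\Z_{(p)})\otimes\F$ is free with basis $1$, $X_{35}$
over the polynomial ring $\F[X_4,X_6,X_{10},X_{12}]$. So it has depth $4$. By
averaging and (\ref{orders}) it agrees with the domain $R_1$ in large weights. A
module of depth at least two has no proper torsion free extension of finite
colength. Hence this ring is $R_1$, and $\widetilde V_{k,p}\otimes\F=V_k$.

Consider the $R_1^p$-modules $K_1^\pm=K^\pm\cap R_1$ and $K_1=K\cap R_1$. The
quotients $R_1/K_1^\pm$ are torsion free, so $K_1^\pm$ has depth at least two. By
Theorem \ref{strong}(a) there is an exact sequence
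$$
0\longrightarrow A^{\frac{p-1}2}R_1^p\longrightarrow K_1^+\oplus K_1^-
\longrightarrow K_1^++K_1^-\longrightarrow0.
$$
The first term has depth $4$, so the last has depth at least two. By
Theorem \ref{strong}(b) it has finite colength in $K_1$, and therefore equals
$K_1$. Thus $V_k=V_k^++V_k^-$ for every $\kappa$. The assertions now follow from
parts (a) and (c) of Theorem \ref{strong}.
\end{proof}

\begin{Rem}
Multiplication by a power $A^j$ with $j<2p$ moves any weight into the range of
the theorem. So for $p\geq7$ every level one form of degree two with
$\Theta(F)\equiv0$ is congruent to a sum $f_{h^+}+f_{h^-}$ with
$h^\pm\in W_\kappa^\pm$. The number $\dim W_\kappa^\pm$ is the multiplicity in
$M_\kappa(\Gamma(p))$ of an irreducible representation of $Sp(2,\F_p)$ of
dimension $\frac{p^2+1}2$, so the right side of the formula involves
characteristic zero only.
\end{Rem}

\begin{Rem}
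The values $\kappa=1,2$ give the weights $\frac{p+1}2$ and $\frac{3p+1}2$ of
\cite[\S6]{BKN}. The series $\vartheta^2_S$ and $\vartheta^2_{S,\det}$ used
there, for binary forms of discriminant $-p$, are of the form $f_h$. So the
congruences mod $23$ for $[\Delta_{12}]$ and $X_{35}$ are the first two
instances, for this prime, of the inclusion in Theorem \ref{strong}(a).
\end{Rem}

\end{document}
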